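# All exterior and symmetric powers of a nilpotent operator in characteristic two, and the characteristic rank of oriented Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen determined the Jordan form of a nilpotent element of $\mathfrak{sl}(V)$ on $\Lambda^2V$ and $S^2V$ in characteristic two. We determine it on $\Lambda^rV$ and $S^rV$ for every $r$. For a regular element we give closed formulas and a recursion that also locates each block in the natural grading. As an application we compute the characteristic rank of the oriented Grassmannian $\widetilde{\mathrm{Gr}}_k(n)$ for all $5\le k\le n/2$. This settles a conjecture of Matszangosz and Wendt: their formula is correct except for two infinite families, where it is too large by one.

## 1. Known results and new results

Let $K$ be a field of characteristic two. A *module* is a finite-dimensional $K[e]$-module on which $e$ is nilpotent. On tensor products, exterior algebras and symmetric algebras, $e$ acts by the Leibniz rule. The Jordan block $W_n$ has basis $v_0,\dots,v_{n-1}$, with $ev_a=v_{a+1}$ and $v_a=0$ for $a\ge n$.

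### Previous work

Korhonen [K, Theorems 1.6–1.9] gave closed and recursive formulas for $\Lambda^2W_n$ and $S^2W_n$.

For a *unipotent* element, Gow and Laffey [GL] treated $\Lambda^2$, and Himstedt and Symonds [HS] gave a recursion for all exterior and symmetric powers. The nilpotent problem has different answers. For example, $\Lambda^2W_4\cong W_3^2$, whereas the unipotent block sizes are $2$ and $4$. I know of no earlier solution of the nilpotent problem for general $r$.

Over $\mathbb F_2$, the module $\Lambda^kW_n$ is the cohomology of the real Grassmannian $\mathrm{Gr}_k(n)$, with $e$ acting as $w_1$. The kernel and cokernel of $e$ therefore govern the cohomology of the oriented Grassmannian $\widetilde{\mathrm{Gr}}_k(n)$. Its *characteristic rank* $\operatorname{crk}$ is the largest $c$ such that all mod 2 classes of degree at most $c$ are polynomials in the Stiefel–Whitney classes of the tautological bundle. The following was known.

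* Ozawa [O] reduced the mod 2 Betti numbers to the ranks of combinatorially defined matrices.
* The characteristic rank is known for $k\le4$; see [PPR, PR]. For $k=3$ the cohomology ring is known; see [MW1].
* For $k\ge5$ and $2^{t-1}<n\le2^t$ with $t\ge5$, Matszangosz and Wendt [MW1, MW2] conjectured that
$$\operatorname{crk}\widetilde{\mathrm{Gr}}_k(n)=\min\{2^t-2,\ k(n-2^{t-1})+2^{t-1}-2\}.$$
In [MW2] they proved the upper bound, and equality for $(k,n)=(5,2^t-1),(5,2^t),(6,2^t)$. We use the usual normalization $k\le n/2$.

### New results

Grade $W_n$ by $\deg v_a=a-(n-1)/2$, so that $e$ has degree one. Write $M\langle c\rangle$ for $M$ with all degrees raised by $c$. Every graded module is a direct sum of blocks $W_\ell\langle c\rangle$, uniquely up to isomorphism. For $0<\ell<q$ put
$$\Omega_q\big(W_\ell\langle c\rangle\big)=W_{q-\ell}\langle c\rangle,$$
and extend this to direct sums. Let $U_s$ be the graded space with one basis vector in each degree $2a-s+1$, for $0\le a<s$, on which $e$ acts as zero.

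**Theorem A.** *Let $m$ be a power of two, $q=2m$, and $n=m+s$ with $1\le s\le m$. For every $r\ge0$ there are isomorphisms of graded modules*
$$\Lambda^rW_n\cong P\oplus\bigoplus_{2i+j=r}\Lambda^i(U_s)\otimes\Omega_q^{\,i+j}\big(\Lambda^jW_{m-s}\big),$$
$$S^rW_n\cong P'\oplus\bigoplus_{2i+j=r}S^i(U_s\langle-m\rangle)\otimes\Omega_q^{\,j}\big(S^jW_{m-s}\big),$$
*where $P$ and $P'$ are direct sums of shifts of $W_q$.*

The modules $P$ and $P'$ are determined by comparing Hilbert series. If the grading is ignored, the first tensor factors are just the multiplicities $\binom si$ and $\binom{s+i-1}i$. The case $r=2$ gives Korhonen's Theorems 1.8 and 1.9. A higher example is
$$\Lambda^4W_{10}\cong W_1^2\oplus W_7^2\oplus W_9^4\oplus W_{15}^2\oplus W_{16}^8.$$

Section 4 solves both recursions in closed form (Theorem B). In particular, **every Jordan block of $S^rW_n$ has size a power of two when $r$ is even**.

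Arbitrary nilpotent operators reduce to Theorem A. Indeed, $\Lambda$ and $S$ turn direct sums into tensor products, and the decomposition of $W_a\otimes W_b$ is classical [K, Theorem 1.1 and Proposition 1.4].

Section 5 gives a recursion for the mod 2 Poincaré polynomial of every oriented Grassmannian that involves no matrix ranks (Theorem C). Section 6 proves the following.

**Theorem D.** *Let $5\le k\le n/2$, and write $n=m+s$ with $m$ a power of two and $1\le s\le m$. Then*
$$\operatorname{crk}\widetilde{\mathrm{Gr}}_k(n)=\min\{2m-2,\ m+ks-2\},$$
*with exactly the following exceptions.*

1. *For $(k,n)=(5,10),(5,11),(6,12)$, the characteristic rank is $10,13,13$ respectively.*
2. *For $m\ge16$, $n=m+2$ and $k\in\{m/2,\ m/2+1\}$, it is $2m-3$.*

The cases in (1) lie outside the range of the conjecture. Those in (2) are counterexamples, the smallest being $\widetilde{\mathrm{Gr}}_8(18)$.

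The shape of the exterior formula in Theorem A was suggested by [HS, Theorem 1.1]. The proof there uses induction from subgroups and separated Koszul complexes. Ours instead constructs explicit homomorphisms and tests them on the homology of $e^m$.

## 2. The homology of $e^m$

Fix a power of two $m$. Put $q=2m$, $d=e^m$ and $\Omega=\Omega_q$.

In characteristic two the square of a derivation is a derivation. So $d$ also acts by the Leibniz rule. In particular, it kills all exterior and symmetric powers of $W_\ell$ when $\ell\le m$.

For a linear map $f$ between modules, write $Df=ef+fe$. The binomial theorem gives
$$D^mf=df+fd,\qquad D^{m-1}f=\sum_{a+b=m-1}e^afe^b. \tag{1}$$

In this section all modules are graded and killed by $e^q$, and homomorphisms have degree zero. A *free* module is a sum of shifts of $W_q$. Free modules are both projective and injective over $K[e]/(e^q)$.

Since $d^2=0$, we can form the graded module $H(M)=\ker d/\operatorname{im}d$. The Künneth formula gives $H(M\otimes N)\cong H(M)\otimes H(N)$.

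Put $J=W_{q-1}$, and call its standard basis $x_0,\dots,x_{q-2}$. The next lemma collects standard facts about stable module categories.

**Lemma 1.**

(a) *$H(W_\ell)\cong W_{\min(\ell,q-\ell)}$. Thus $M$ is free if and only if $H(M)=0$, and $H(J)$ is spanned by the class of $x_{m-1}$, which has degree zero.*

(b) *If a homomorphism $f:M\to N$ induces a bijection on $H$, then $M$ and $N$ have the same non-free blocks, with multiplicities.*

(c) *If $dN=0$, then $J^{\otimes a}\otimes N$ is the direct sum of $\Omega^aN$ and a free module.*

*Proof.* (a) If $\ell\le m$, then $d=0$. Otherwise $H(W_\ell)$ has basis $v_{\ell-m},\dots,v_{m-1}$, and the degrees of these vectors are symmetric about zero.

(b) Choose a free module $P$ mapping onto $N$, and let $Q$ be the kernel of the resulting surjection $M\oplus P\to N$. The long exact homology sequence gives $H(Q)=0$. So $Q$ is free, hence injective, and $M\oplus P\cong N\oplus Q$.

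(c) Let $0<\ell<q$. The module $W_q\otimes W_\ell$ has zero homology, so it is free. Ignoring gradings, tensor $0\to J\to W_q\to K\to0$ with $W_\ell$, and compare the result with $0\to W_{q-\ell}\to W_q\to W_\ell\to0$. By Schanuel's lemma, $J\otimes W_\ell$ has exactly one non-free block, and this block has the form $W_{q-\ell}\langle c\rangle$. Since $H(J\otimes W_\ell)\cong H(W_\ell)$, part (a) forces $c=0$. Now iterate. ∎

## 3. Proof of Theorem A

Let $F$ be either $\Lambda$ or $S$. Put $A=F(W_n)$ and $B=F(W_{m-s})$. Both algebras are commutative, because the characteristic is two. Write $A^j$ and $B^j$ for their parts of polynomial degree $j$. The word "degree" by itself refers to the grading of Section 1.

Name the generators of $B$ as $u_s,\dots,u_{m-1}$, with $eu_a=u_{a+1}$ and $u_m=0$. Then $\deg u_a=\deg v_a$. Define algebra homomorphisms $\sigma:B\to A$ and $\rho:A\to B$ by
$$\sigma(u_a)=v_a,\qquad \rho(v_a)=\begin{cases}u_a&\text{if }s\le a<m,\\0&\text{otherwise.}\end{cases}$$
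They need not commute with $e$. However, $dv_a=v_{a+m}$, and so
$$\rho\sigma=\mathrm{id},\qquad d\sigma=0,\qquad\rho d=0,\qquad dB=0.$$

### Step 1. The homology of $A$

As an algebra with differential $d$,
$$A=\sigma(B)\otimes\bigotimes_{0\le a<s}F(Kv_a\oplus Kv_{a+m}).$$
For $0\le a<s$ put
$$\omega_a=v_av_{a+m}\ \text{ if }F=\Lambda,\qquad\omega_a=v_a^2\ \text{ if }F=S.$$

In the $a$-th factor we have $d(v_a^bv_{a+m}^c)=b\,v_a^{b-1}v_{a+m}^{c+1}$. So the homology of that factor has basis $1,\omega_a$ for $\Lambda$, and $1,\omega_a,\omega_a^2,\dots$ for $S$. Hence, as an algebra,
$$H(A)=\sigma(B)\otimes F(\omega_0,\dots,\omega_{s-1}). \tag{2}$$

The $\omega_a$ have the same degrees as the basis of $U_s$ when $F=\Lambda$, and as the basis of $U_s\langle-m\rangle$ when $F=S$. The map $\rho$ induces an algebra homomorphism $H(A)\to B$. Its kernel is the ideal $\mathfrak a$ generated by the $\omega_a$.

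We now realize both factors of (2) by module homomorphisms.

### Step 2. Realizing $\omega_a$

For $F=S$ we have $e\omega_a=0$. So $1\mapsto\omega_a$ defines a homomorphism $\psi_a:K\langle\deg\omega_a\rangle\to A^2$.

For $F=\Lambda$ we have
$$e^{m-1}(v_av_{a+1})=\sum_{b=0}^{m-1}v_{a+b}v_{a+m-b}=\omega_a.$$
Indeed, the terms with $0<b<m$ cancel in pairs under $b\leftrightarrow m-b$, apart from the middle term, which is a square and so vanishes. It follows that $e^{q-1}(v_av_{a+1})=d\omega_a=0$. Therefore $x_b\mapsto e^b(v_av_{a+1})$ defines a homomorphism
$$\psi_a:J\langle\deg\omega_a\rangle\to A^2\qquad\text{with}\qquad\psi_a(x_{m-1})=\omega_a.$$

### Step 3. Realizing $B$

This is the key step.

**Lemma 2.** *There is a linear map $\tau:B\to A$ of degree $1-m$, with $\tau(B^j)\subseteq A^j$, such that*
$$D^m\tau=D\sigma\qquad\text{and}\qquad\rho\big((D^{m-1}\tau)(b)\big)=jb\quad\text{for all }b\in B^j.$$

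*Proof.* If $s=m$, then $B=K$ and we take $\tau=0$. Otherwise put
$$\tau(b)=v_0\,\sigma\!\left(\frac{\partial b}{\partial u_{m-1}}\right).$$
The partial derivative is well defined on the exterior algebra too, since it kills squares.

Both $e\sigma$ and $\sigma e$ are derivations along $\sigma$. Their sum sends $u_{m-1}$ to $v_m$ and kills the other generators. Hence
$$(D\sigma)(b)=v_m\,\sigma(\partial b/\partial u_{m-1})=d\tau(b)=(D^m\tau)(b).$$

For the second identity, consider the quotient map
$$\pi:A\to A/(v_m,\dots,v_{n-1})=F(W_m).$$
Both $\pi$ and $\pi\sigma$ commute with $e$, and $\rho$ factors through $\pi$.

The map $\pi\tau$ is a derivation along $\pi\sigma$. Because $\pi\sigma$ commutes with $e$, the operator $D$ takes derivations along $\pi\sigma$ to derivations along $\pi\sigma$. So $\theta=\pi D^{m-1}\tau=D^{m-1}(\pi\tau)$ is such a derivation.

By (1), its value on a generator is
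$$\theta(u_c)=\sum_{a+b=m-1}e^a\pi\tau(e^bu_c)=e^cv_0=v_c,$$
since only the term $b=m-1-c$ contributes. The Leibniz rule now gives $\theta=j\,\pi\sigma$ on $B^j$. Applying $\rho$ finishes the proof. ∎

For **even** $j$, define
$$\varphi_j=\sigma+D^{m-1}\tau:B^j\to A^j.$$
By Lemma 2, $D\varphi_j=0$ and $\rho\varphi_j=\mathrm{id}$. So $\varphi_j$ is a module homomorphism of degree zero.

For **odd** $j$, define
$$\varphi_j:J\otimes B^j\to A^j,\qquad x_a\otimes b\mapsto(D^a\tau)(b).$$
This map has degree zero. It commutes with $e$ because
$$e\big((D^a\tau)(b)\big)=(D^{a+1}\tau)(b)+(D^a\tau)(eb)$$
and
$$D^{q-1}\tau=D^m\sigma=d\sigma+\sigma d=0.$$
By Lemma 2, $\rho\varphi_j(x_{m-1}\otimes b)=b$.

In both cases the homology of the source of $\varphi_j$ is identified with $B^j$. Since $\mathfrak a$ is the kernel of $\rho$ on $H(A)$,
$$H(\varphi_j)(b)\equiv\sigma(b)\pmod{\mathfrak a}. \tag{3}$$

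### Step 4. Multiplying the maps

Let $\mu=\omega_{a_1}\cdots\omega_{a_i}$ be a basis monomial of $F(\omega_0,\dots,\omega_{s-1})$ with $j=r-2i\ge0$. Multiplication in $A$ commutes with $e$. So the product of $\psi_{a_1},\dots,\psi_{a_i}$ and $\varphi_j$ is a homomorphism
$$\Phi_\mu:(J^{\otimes\nu}\otimes B^j)\langle\deg\mu\rangle\to A^r.$$
Here $\nu\equiv i+j\pmod2$ for $\Lambda$, and $\nu\equiv j\pmod 2$ for $S$.

The homology of the source is $x_{m-1}^{\otimes\nu}\otimes B^j$, a copy of $B^j$. By (3),
$$H(\Phi_\mu)(b)\equiv\mu\,\sigma(b)\pmod{\mathfrak a^{i+1}}.$$
Thus the map induced on homology by the sum of all the $\Phi_\mu$ is unitriangular with respect to the decomposition (2). It is therefore a bijection onto $H(A^r)$.

By Lemma 1(b) and (c), the non-free part of $A^r$ is $\bigoplus_\mu(\Omega^\nu B^j)\langle\deg\mu\rangle$. Since $\Omega^2$ is the identity, this proves Theorem A. ∎

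## 4. Closed formulas

Fix $n\ge1$ and $r\ge0$, and put $n_1=n$. As long as $n_h\ge2$, let $q_h$ be the least power of two with $q_h\ge n_h$, and set
$$s_h=n_h-q_h/2,\qquad n_{h+1}=q_h-n_h.$$
The process stops at some $n_{t+1}\in\{0,1\}$. Put $q_{t+1}=1$. These data encode the consecutive-ones binary expansion used in [K].

For symmetric powers, define
$$\alpha_h=[y^r]\ (1-y)^{-n_h}(1-y^2)^{-(n-n_h)/2},\qquad\beta_h=\frac{\alpha_h+\alpha_{h+1}}{q_h}\qquad(1\le h\le t+1),$$
with $\alpha_{t+2}=\beta_{t+2}=0$.

For exterior powers, let $\delta=\delta_1\cdots\delta_h$ run over the binary words of length $0\le h\le t$. Put
$$a_\delta=\sum\binom{s_1}{i_1}\cdots\binom{s_h}{i_h}\binom{n_{h+1}}{r-2(i_1+\dots+i_h)},$$
where the sum is over all $i_1,\dots,i_h\ge0$ with $i_l\equiv r+\delta_l\pmod2$. Put
$$c_\delta=\frac{a_\delta-a_{\delta0}+a_{\delta1}}{q_{h+1}}\ \text{ if }h<t,\qquad c_\delta=a_\delta\ \text{ if }h=t.$$
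Finally, list the $q_l$ with $\delta_l=1$ in decreasing order, and append $q_{h+1}$. Let $\ell_\delta$ be the alternating sum of this list, starting with a plus sign.

**Theorem B.** *As ungraded modules,*
$$S^rW_n\cong\bigoplus_{h=1}^{t+1}W_{q_h}^{\,(\alpha_h-\alpha_{h+1})/q_h}\qquad(r\text{ even}),$$
$$S^rW_n\cong\bigoplus_{h=1}^{t+1}W_{q_1-q_2+\dots+(-1)^{h-1}q_h}^{\,\beta_h-\beta_{h+1}}\qquad(r\text{ odd}),$$
$$\Lambda^rW_n\cong\bigoplus_\delta W_{\ell_\delta}^{\,f_\delta},\qquad f_\delta=c_\delta-c_{\delta1}-c_{\delta10}-c_{\delta100}-\cdots.$$
*Only words of length at most $t$ occur in the last expression.*

*Proof.* For symmetric powers, let $M_h$ be the direct sum over $i$ of $S^{r-2i}W_{n_h}$, taken with multiplicity $[y^{2i}](1-y^2)^{-(s_1+\dots+s_{h-1})}$. Since $n_l-n_{l+1}=2s_l$, we have $\dim M_h=\alpha_h$. Also $M_1=S^rW_n$, and $e$ kills $M_{t+1}$.

Let $h\le t$. By Theorem A, apart from copies of $W_{q_h}$, the module $M_h$ is $M_{h+1}$ for even $r$ and $\Omega_{q_h}M_{h+1}$ for odd $r$. For even $r$, comparing dimensions gives the formula. For odd $r$, it shows that $M_h$ has $\beta_h$ blocks in total, so $\beta_h-\beta_{h+1}$ of them are copies of $W_{q_h}$. Applying $\Omega_{q_1}\cdots\Omega_{q_{h-1}}$ to these gives the stated sizes.

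For exterior powers, let $M_\delta$ be the direct sum of the modules $\Lambda^{r-2(i_1+\dots+i_h)}W_{n_{h+1}}$ with multiplicities $\prod_l\binom{s_l}{i_l}$, over the indices defining $a_\delta$. Then $\dim M_\delta=a_\delta$. For $h<t$, Theorem A gives
$$M_\delta\cong W_{q_{h+1}}^{f_\delta}\oplus M_{\delta0}\oplus\Omega_{q_{h+1}}M_{\delta1}$$
for some integer $f_\delta\ge0$. For $h=t$ we have $M_\delta=W_1^{f_\delta}$ with $f_\delta=a_\delta$. Unwinding gives $\Lambda^rW_n\cong\bigoplus W_{\ell_\delta}^{f_\delta}$.

Let $b_\delta$ be the number of blocks of $M_\delta$. For $h<t$, counting dimensions gives $f_\delta+b_{\delta1}=c_\delta$. Counting blocks then gives $b_\delta=c_\delta+b_{\delta0}$. For $h=t$ we have $b_\delta=c_\delta$. Hence $b_{\delta1}=c_{\delta1}+c_{\delta10}+\cdots$, as required. ∎

## 5. Oriented Grassmannians

Take $K=\mathbb F_2$ and put $r'=n-r$. Send the Schubert class of a partition $\lambda$ to $v_{\lambda_r}v_{\lambda_{r-1}+1}\cdots v_{\lambda_1+r-1}$. By Pieri's rule, multiplication by $w_1$ adds a box in all possible ways. So
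$$H^*(\mathrm{Gr}_r(n))\cong(\Lambda^rW_n)\langle rr'/2\rangle,\qquad w_1\leftrightarrow e.$$
For $0<r<n$, the Gysin sequence of the double cover gives exact sequences
$$0\to(\operatorname{coker}w_1)^c\to H^c(\widetilde{\mathrm{Gr}}_r(n))\to(\ker w_1)^c\to0. \tag{4}$$
The left-hand term is the degree $c$ part of the subring generated by the Stiefel–Whitney classes.

Write $n=m+s$ as before. A *term* is a quadruple $(i,i',j,j')$ of nonnegative integers with
$$i+i'=s,\qquad j+j'=m-s,\qquad2i+j=r,\qquad2i'+j'=r'.$$
Call it *even* or *odd* according to the parity of $i+j$, and put
$$\Delta=ii'+ij'+i'j.$$

The lowest degrees of $\Lambda^iU_s$ and $\Lambda^jW_{m-s}$ are $-ii'$ and $-jj'/2$. Also $rr'/2-ii'-jj'/2=\Delta$. So Theorem A says the following.

**Block rule.** The blocks of $H^*(\mathrm{Gr}_r(n))$ of size less than $2m$ are obtained as follows. For each term, take each block of $H^*(\mathrm{Gr}_j(m-s))$, occupying degrees $[b,c]$ say. If the term is odd, replace this interval by $[c+1-m,\ b+m-1]$. Then take shifted copies according to the generating polynomial
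$$g=z^\Delta\binom si_{z^2}.$$
Here $\binom si_{z^2}$ is a Gaussian binomial coefficient.

Let $C_{n,r}(z)$ be the Hilbert series of $\operatorname{coker}w_1$. Thus $C_{n,r}=1$ for $0\le r\le n\le1$.

**Theorem C.** *For $n\ge2$,*
$$C_{n,r}=\sum_{\rm even}g\,C_{m-s,j}+\frac{1-z}{1-z^{2m}}\left[\binom nr_z-\sum_{\rm even}g\binom{m-s}j_z+z^m\sum_{\rm odd}g\binom{m-s}j_z\right].$$
*For $0<r<n$, the mod 2 Poincaré polynomial of $\widetilde{\mathrm{Gr}}_r(n)$ is $C_{n,r}(z)+z^{rr'}C_{n,r}(z^{-1})$.*

*Proof.* The polynomial $C_{n,r}$ counts blocks by their lowest degree. The first sum accounts for the blocks coming from even terms.

The first two entries in the bracket together give the Hilbert series of all the other blocks. The last entry extends each interval $[c+1-m,b+m-1]$ coming from an odd term by $[b+m,c+m]$. The extended interval has length $2m$ and the same lowest degree. Dividing by $1+z+\dots+z^{2m-1}$ therefore counts all these remaining blocks by lowest degree.

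By Poincaré duality on $\mathrm{Gr}_r(n)$, the kernel of $w_1$ is dual to its cokernel. The last assertion now follows from (4). ∎

## 6. Proof of Theorem D

Let $\kappa(r,r')$ be the least degree in which $w_1$ has nonzero kernel on $H^*(\mathrm{Gr}_r(r+r'))$. Equivalently, it is the least top degree of a block. By (4),
$$\operatorname{crk}\widetilde{\mathrm{Gr}}_r(n)=\kappa(r,r')-1.$$
The function $\kappa$ is symmetric, with $\kappa(0,r')=0$ and $\kappa(1,r')=r'$.

Since $w_1^{2m}=0$, we have $\kappa(r,r')\le2m-1$. A block of size $2m$ ends in degree at least $2m-1$. Define the *value* of a term to be
$$\Delta+m-1\ \text{ if it is odd},\qquad\Delta+\kappa(j,j')\ \text{ if it is even}.$$
The block rule then gives
$$\kappa(r,r')=\min\{2m-1,\ \text{values of all terms}\}. \tag{5}$$
For example, (5) gives $\kappa(2,2)=2$ and $\kappa(2,3)=\kappa(3,3)=4$.

Put $p=i+j$ and $p'=i'+j'$, so that $p+p'=m$. For $m\ge2$ these have the same parity, so we may interchange primed and unprimed symbols. We will use the identities
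$$\Delta=pp'-jj'=m-1+(i-1)(i'-1)+(i-1)j'+(i'-1)j. \tag{6}$$
Note also that $\Delta=rs$ if $i=0$, and $\Delta=r's$ if $i'=0$.

**Lemma 3.** *If $r,r'\ge1$, then $\kappa(r,r')\ge r+r'-4$.*

*Proof.* We use induction on $n=r+r'$, and may assume $n\ge5$. By (5), it suffices to bound the value of each term.

We always have $\Delta\ge s-1$, because $ii'\ge s-1$ when $i,i'\ge1$. So odd terms have value at least $n-2$.

Consider an even term. Then $p$ and $p'$ are positive and even. If $jj'=0$, then $\Delta=pp'\ge2(m-2)\ge n-4$.

Suppose $j,j'\ge1$. By induction $\kappa(j,j')\ge m-s-4$, so we are done if $\Delta\ge2s$. This holds if $i=0$, since then $r=p\ge2$. It holds likewise if $i'=0$. If $i,i'\ge1$, then $\Delta\ge2s-1$, and equality forces $j=j'=1$. In that case $\kappa(j,j')=1=m-s-1$, and the value is $n-2$. ∎

From now on let $k=\min(r,r')\ge5$. Then $m\ge8$. Every term has $p,p'\ge3$, since $r=2p-j$ and $r'=2p'-j'$.

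### The case $m=8$

For an odd term we may assume $(p,p')=(3,5)$. Then $j\le1$ and $j'\le5$, so its value is $22-jj'\ge17$.

An even term has $p=p'=4$, $j=8-r$ and $j'=8-r'$. Such a term exists exactly when $r,r'\le8$. Its value is $16-jj'+\kappa(j,j')$, which equals $16$ if $\min(j,j')\le1$.

Up to symmetry, the remaining cases are $(r,r')=(5,5),(5,6),(6,6)$, with values $11,14,14$. In all other cases $\kappa(r,r')=15$. Since $s\ge2$ here, this is Theorem D for $m=8$.

### The case $m\ge16$

Put $\varepsilon=1$ if $s=2$, and $\varepsilon=0$ otherwise. Theorem D is equivalent to
$$\kappa(r,r')=T,\qquad\text{where}\quad T=\min\{2m-1-\varepsilon,\ m+ks-1\}.$$
We prove this by induction on $m$.

**Upper bound.** Every term has value at most $\Delta+m-1$, because $\kappa(j,j')\le m-1$. Take $r=k$. If $ks<m$, then $k\le m-s$, so there is a term with $i=0$ and $\Delta=ks$. If $s=2$, there is a term with $i=i'=1$ and $\Delta=m-1$. So (5) gives $\kappa(r,r')\le T$.

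**Lower bound.** We first check that every term satisfies
$$\Delta+m-1\ge T. \tag{7}$$
If $ii'=0$, then $\Delta\ge ks$. If $i=i'=1$, then $s=2$ and $\Delta=m-1$. Otherwise we may assume $i\ge2$ and $i'\ge1$, and (6) gives $\Delta\ge m-1+(i-1)(p'-1)\ge m$. This proves (7), and so deals with all odd terms.

Now take an even term, so that $p,p'\ge4$. If $jj'=0$, its value is $pp'\ge4(m-4)\ge T$. So assume $j,j'\ge1$. Either of the following conditions implies that the value is at least $T$.

* **(I)** $\Delta\ge m+s+3$. Then Lemma 3 shows that the value is at least $2m-1$.
* **(II)** $s<m/4$ and $j,j'\ge5$. Then $j+j'=m/2+s'$ with $s'>m/4$. The theorem for $m/2$ gives $\kappa(j,j')=m-1$, and (7) applies. For $m=16$ we have $j+j'\ge13$, so the small exceptions do not occur.

Assume that (I) fails. By symmetry, assume also that $i\le i'$.

*Case $i\ge2$.* Apply $xy\ge x+y-1$ to the three products on the right of (6). This gives $\Delta\ge2m+s-8$. So (I) holds, a contradiction.

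*Case $i=0$.* Here $j=r$ is even, so $j\ge6$, and $\Delta=js$. Failure of (I) means $(j-1)s\le m+2$. Hence $s\le(m+2)/5<m/4$.

If $j'\ge5$, then (II) holds. Otherwise $j\ge m-s-4$, and by Lemma 3 the value is at least $(s+1)(m-s-4)$. We check that this is at least $T$.

* If $s=1$, then $k\le r'=2+j'\le6$, so $T\le m+5\le2m-10$.
* If $s=2$, then $T\le2m-2\le3m-18$.
* If $s\ge3$, both factors are at least $4$ and their sum is $m-3$. So the product is at least $4(m-7)\ge2m-1$.

*Case $i=1$.* Here $j=r-2$ is odd and at least $3$, and $\Delta=m-1+(s-2)j$. Failure of (I) means $(s-2)(j-1)\le5$. So either $s=2$, or $(s,j)$ is one of $(3,3),(3,5),(4,3)$. If $s=2$, then $i'=1$ too, and by symmetry we may assume $j\le j'$.

If $j\ge5$, then $s\le3$ and $j'\ge5$, so (II) holds.

It remains to treat $j=3$, where $k=5$ and $s\in\{2,3,4\}$. Apply (5) to $\kappa(3,m-s-3)$, with $(m/2,\ m/2-s)$ in place of $(m,s)$. There are at most two terms. The odd one, if present, has value $2m-3s-1$. The even one has value
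$$(m-s-3)+\kappa(1,s-1)=m-4.$$
Thus $\kappa(3,m-s-3)=m-4$.

So for $s=2,3,4$ our original term has value $2m-5$, $2m-2$, $2m+1$ respectively. In these cases $T$ is at most $m+9$, $m+14$, $2m-1$ respectively. Since $m\ge16$, the value is at least $T$.

Every term therefore has value at least $T$, and (5) proves Theorem D. ∎

**A direct check of the counterexamples.** Their failure to satisfy the conjecture can be seen without Theorem A. For $n=m+2$, the Schubert class
$$y=v_0\,v_2v_3\cdots v_{k-1}\,v_m$$
has cohomological degree $m-1$. The derivation $e^m$ sends $v_0$ to $v_m$ and kills the other factors, so $e^my=0$. The last nonzero vector among $y,ey,\dots,e^{m-1}y$ therefore lies in $\ker w_1$ and has degree at most $2m-2$. Hence $\operatorname{crk}\le2m-3$, whereas the conjectured value for $k\in\{m/2,\ m/2+1\}$ is $2m-2$.
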